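\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\odd}{odd}

\title[The effective KMW theorem]{The effective KMW theorem\\ ---\\ a proof by stellar subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B20; Secondary 14M25}

\begin{document}

\begin{abstract}
By a theorem of Knudsen, Mumford and Waterman, some dilation of any given lattice polytope has a regular unimodular triangulation. Haase, Paffenholz, Piechnik and Santos made this effective, with a doubly exponential dilation factor.

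We give a short, self-contained proof of the effective theorem. Stellar subdivisions remove first the odd primes and then the prime two from the volumes of the simplices. The factor obtained is a power of two of singly exponential size. A small variation makes it polynomial in the volume, in each fixed dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

From dimension three on, a lattice polytope need not have a unimodular triangulation. The Knudsen--Mumford--Waterman (KMW) theorem~\cite[Ch.~III]{KKMS} says that a suitable dilation of it does. This note gives an elementary proof of the effective form of that theorem, due to Haase, Paffenholz, Piechnik and Santos~\cite{HPPS}.

We fix terminology in Section~\ref{sec:what}, recall the earlier proofs in Section~\ref{sec:who}, and compare them with the present one in Sections~\ref{sec:new} and~\ref{sec:left}. Section~\ref{sec:methods} describes three standard ways to refine a triangulation. Section~\ref{sec:kmw} uses them to prove the following statement.

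\begin{theorem}[Effective KMW theorem~\cite{HPPS}]\label{thm:main}
Let $P$ be a $d$-dimensional lattice polytope.
\begin{enumerate}
\item There is a regular unimodular triangulation of
\[
(d+1)!^{\,\vol(P)!\,(d+1)^{(d+1)^2\vol(P)}}\,P .
\]
\item Let $\T$ be a triangulation of $P$ whose cells have volumes $V_1,\dots,V_N$. Then there is a regular unimodular refinement of
\[
(d+1)!^{\,\sum_{i=1}^N V_i!\,\left((d+1)!^{d+1}\right)^{V_i-1}}\,\T .
\]
\end{enumerate}
\end{theorem}

The proof gives more. With $V=\max_i V_i$, a power of two of size at most $d^{\,d^2(V-1)}$ already suffices, and so does each of its multiples (Theorem~\ref{thm:two}).

\subsection{What?}\label{sec:what}

Throughout, $P\subset\R^d$ has dimension $d\ge1$, and all polytopes and triangulations have their vertices in $\Z^d$. The \emph{cells} of a subdivision are its $d$-dimensional members. Volume is normalized so that a simplex $\Delta=\conv(v_0,\dots,v_d)$ has
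\[
\vol(\Delta)=\bigl|\det\bigl((v_0,1),\dots,(v_d,1)\bigr)\bigr| .
\]
Thus a prime $p$ divides $\vol(\Delta)$ exactly when the vertices of $\Delta$ are affinely dependent modulo~$p$. A triangulation is \emph{unimodular} if all its cells have volume one. We write $c\T=\{cF: F\in\T\}$.

A refinement $\T'$ of a subdivision $\T$ of $P$ is a \emph{regular refinement} if some continuous function on $P$ is convex on each cell of $\T$ and has there the cells of $\T'$ as its domains of linearity. This is the sense in which~\cite[Section~4]{HPPS} uses the term, and it does not require $\T$ to be regular. A \emph{regular triangulation} is a triangulation that regularly refines the subdivision whose only cell is $P$. One always exists: lift the vertices of $P$ to generic heights and project the lower convex hull~\cite[Ch.~2]{DRS}.

\subsection{Why, and who?}\label{sec:who}

The KMW theorem is the combinatorial step in semistable reduction over a curve in characteristic zero~\cite{KKMS}. The original proof lowers the volume of a simplex by means of a \emph{box point}, a non-zero class of $\Z^d$ modulo the lattice spanned by the edges. To make room for such a point one dilates. Dilation increases volumes, so every dilated simplex has to be triangulated anew, compatibly with its neighbors. See~\cite[Ch.~3]{BG} for a textbook account.

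In~\cite{HPPS} this is done by cutting dilated stars into concentric layers of Cayley polytopes. The bound comes from counting the equivalence classes of ordered simplices that can appear. Adiprasito, Liu and Temkin~\cite{ALT} extended the construction to maps of complexes, using a formalism of canonical subdivisions. Liu~\cite{Liu} developed that formalism to show that all sufficiently large dilations have unimodular triangulations. Section~4.2 of his paper derives from it the most streamlined proof of the KMW theorem that we know. It still uses box points and Cayley polytopes, and the paper leaves regularity and explicit bounds aside.

The work closest to ours concerns cones. Looking for unimodular triangulations of a cone by short vectors, Bruns and von Thaden~\cite{BvT} first make all multiplicities powers of two, by stellar subdivisions that may increase them. To do so they add multiples of $p$ to the coefficients of a box point of order $p$. We take both the two-stage plan and this device from them. Von Thaden~\cite{vT} later obtained a polynomial bound for cones, and remarked that an analogue for polytopes seemed out of reach.

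\subsection{What is different here?}\label{sec:new}

In a cone any lattice vector may serve as a new generator. For a polytope all new vertices must end up in the same dilation. Two observations overcome this.
\begin{itemize}
\item A box point of odd prime order can be adjusted to lie in a dilation by a power of two (Lemma~\ref{lem:odd}). Such a dilation does not change the odd part of any volume, so nothing has to be triangulated anew.
\item Doubling a triangulation and bisecting its edges in a suitable order performs one step of Gaussian elimination modulo two, in all cells at once (Lemma~\ref{lem:gauss}). After $d-1$ steps, every cell of even volume has an edge whose midpoint is a lattice point.
\end{itemize}

A stellar subdivision acts on the whole triangulation and is always a regular refinement. Hence the volume reduction needs no gluing, no Cayley polytopes, no classes of simplices and no separate argument for regularity.

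The bound answers the question in~\cite[Section~1.5]{HPPS} whether a singly exponential factor suffices. Section~\ref{sec:poly}, which is not needed for Theorem~\ref{thm:main}, improves it to $V^{O(d^4\log d)}$.

\subsection{What remains?}\label{sec:left}

Our factors are the multiples of one power of two, so we do not recover Liu's theorem on all large factors. Nor do we decide whether a factor depending only on $d$ exists. For unimodular \emph{covers}, Oertel and Wengiel~\cite{OW} recently showed that every integer $c\ge 2d$ works.

\section{Methods}\label{sec:methods}

The constructions in this section are classical. We include proofs to keep the note self-contained. The first lemma will be used without further mention.

\begin{lemma}\label{lem:compose}
If $\T'$ is a regular refinement of $c\T$ and $\T''$ is a regular refinement of $c'\T'$, then $\T''$ is a regular refinement of $cc'\T$.
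\end{lemma}

\begin{proof}
After rescaling we may take $c=c'=1$. Let $f$ and $g$ be functions inducing the two refinements. Consider a wall between two cells of $\T''$ that lie in one cell of $\T$. If they lie in one cell of $\T'$, then $f$ is affine and $g$ is strictly convex across the wall. Otherwise $f$ is strictly convex across it. For small $\varepsilon>0$, the function $f+\varepsilon g$ is therefore strictly convex across all such walls, as required.
\end{proof}

\subsection{Stellar subdivisions}

Let $\T$ be a triangulation of $P$ and let $x\in P$ be a lattice point that is not a vertex of $\T$. Write $x=\sum_{i=0}^k\lambda_iv_i$ as a convex combination, with all $\lambda_i>0$, of the vertices of a face of $\T$. The cells containing $x$ are those containing this face. The \emph{stellar subdivision at $x$} cuts each such cell $\Delta$ into pieces $\Delta_0,\dots,\Delta_k$, where $\Delta_i$ has the vertex $x$ in place of $v_i$. It keeps all other cells.

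\begin{lemma}\label{lem:stellar}
The stellar subdivision is a regular refinement of $\T$, and $\vol(\Delta_i)=\lambda_i\vol(\Delta)$.
\end{lemma}

\begin{proof}
The formula is the multilinearity of the determinant. For regularity, take the function that is $-1$ at $x$, zero at the vertices of $\T$, and affine on the resulting cells. On a cell $\Delta\ni x$, with barycentric coordinates $y_i$, it equals $\max_{0\le i\le k}(-y_i/\lambda_i)$.
\end{proof}

\subsection{Doubling}

To \emph{bisect} an edge is to perform the stellar subdivision at its midpoint. This destroys no other edge, and all new edges contain the midpoint. Given an order on the edges $uw$ of $\T$, the \emph{double} of $\T$ is the regular refinement of $2\T$ obtained by bisecting the edges $[2u,2w]$ in that order.

\begin{lemma}\label{lem:double}
Let $\Delta$ be a cell of $\T$ and let $\Delta'\subset2\Delta$ be a cell of the double. Then $\vol(\Delta')=\vol(\Delta)$. Moreover, the vertices of $\Delta$ can be numbered $u_0,\dots,u_d$ so that
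\[
\Delta'=\conv(u_0+w_0,\ \dots,\ u_{d-1}+w_{d-1},\ 2u_d),
\]
where $u_iw_i$ is the first edge of $\conv(u_i,\dots,u_d)$ in the given order.
\end{lemma}

\begin{proof}
Call the vertices of $2\T$ old. At each moment, the edges between old vertices are exactly those still to be bisected. So a cell with several old vertices is next cut at the first edge between them, and a cell with one old vertex is never cut again. A cut at $[2u,2w]$ halves the volume and replaces one of the two endpoints by $u+w$. Hence $\Delta'$ arises from $2\Delta$, which has volume $2^d\vol(\Delta)$, by exactly $d$ cuts. Let $2u_0,\dots,2u_{d-1}$ be the vertices successively replaced.
\end{proof}

\subsection{Dicing}

The last construction goes back to Freudenthal~\cite{Fr}; see also~\cite[Ch.~III]{KKMS} and~\cite[Section~4.2]{HPPS}. We use it only to pass from our dilation factor to the larger ones in Theorem~\ref{thm:main}.

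\begin{lemma}\label{lem:dice}
If $\T$ is a unimodular triangulation and $n$ is a positive integer, then $n\T$ has a regular unimodular refinement.
\end{lemma}

\begin{proof}
Number the vertices of $n\T$ from $1$ to $m$. For $0\le j\le m$, let $f_j$ be affine on each cell, equal to $n$ at the first $j$ vertices and zero at the others. Put
\[
f=\sum_{0\le i<j\le m}\ \sum_{l=0}^{n}\,|f_j-f_i-l| .
\]
On a cell of $n\T$, the distinct non-constant $f_j$ are $n$ times the partial sums of the barycentric coordinates. As $\T$ is unimodular, they are affine lattice coordinates $y_1,\dots,y_d$, in which the cell is $\{0\le y_1\le\dots\le y_d\le n\}$. There $f$ is convex. Its domains of linearity are regions of the arrangement of hyperplanes $y_a\in\Z$ and $y_b-y_a\in\Z$, which includes the facet hyperplanes of the cell.

A region is determined by the integer parts of the $y_a$ and the order of their fractional parts. So it is a lattice translate of a unimodular simplex $\{0\le y_{\pi(1)}\le\dots\le y_{\pi(d)}\le1\}$, for a permutation $\pi$. The triangulations of two cells agree on their common face, since both are induced there by $f$.
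\end{proof}

\section{Powers of two and the KMW theorem}\label{sec:kmw}

We make all volumes powers of two in Section~\ref{sec:odd}, halve them in Section~\ref{sec:even}, and multiply out the dilation factors in Section~\ref{sec:proof}.

\subsection{Removing the odd primes}\label{sec:odd}

The \emph{odd part} of a positive rational number $2^ea/b$, with $e\in\Z$ and $a,b$ odd, is $a/b$. It is multiplicative. Let $\odd(\T)$ be the largest odd part of the volume of a cell of $\T$. Let $s$ be the largest power of two with $s\le d$.

\begin{lemma}\label{lem:odd}
If the volume of $\Delta=\conv(v_0,\dots,v_d)$ is not a power of two, then $s\Delta$ contains a lattice point whose non-zero barycentric coordinates all have odd part less than one.
\end{lemma}

\begin{proof}
Let $p$ be an odd prime dividing $\vol(\Delta)$. Call $a\in\Z_{\ge0}^{d+1}$ a \emph{relation} if
\[
a\not\equiv0\quad\text{and}\quad\sum_i a_i\,(v_i,1)\equiv 0\pmod p .
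\]
Relations exist, and the \emph{height} $\frac1p\sum_i a_i$ of a relation is a positive integer. Choose a relation $a$ of minimal height $h$. Its entries are less than $p$, since otherwise we could subtract $p$ from one of them. Also, $(p-a_0,\dots,p-a_d)$ is a relation of height $d+1-h$, so $2h\le d+1$.

Now add $p$ to the odd entries of $a$, one at a time. Each step gives a relation and raises the height by one. The last relation has the form $2a'$, and $a'$ is a relation because $p$ is odd. So the last height is at least $2h$. One of the integers $h,\dots,2h-1$ is a power of two, say $t$, and on the way we meet a relation $b$ of height $t$. Since $t\le d$, it divides $s$. Therefore
\[
x=\frac st\cdot\frac1p\sum_i b_iv_i=\sum_i\frac{b_i}{tp}\,(sv_i)
\]
is a lattice point of $s\Delta$, with barycentric coordinates $b_i/(tp)$. Each non-zero $b_i$ is less than $p$, or even and less than $2p$. In both cases its odd part is less than~$p$.
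\end{proof}

\begin{corollary}\label{cor:odd}
If $\odd(\T)>1$, then stellar subdivisions turn $s\T$ into a triangulation $\T'$ with $\odd(\T')<\odd(\T)$.
\end{corollary}

\begin{proof}
We have $\odd(s\T)=\odd(\T)$. List the cells of $s\T$ whose volume is not a power of two. Go through the list and, whenever a cell is still uncut, perform the stellar subdivision at the point that Lemma~\ref{lem:odd} provides in it. (This point is not a vertex, as none of its barycentric coordinates is one.) The operation may cut other cells too. But by Lemma~\ref{lem:stellar}, in every cell that it cuts, the volume of each piece has smaller odd part than the volume of that cell. At the end, every listed cell has been cut at least once.
\end{proof}

\subsection{Removing the prime two}\label{sec:even}

The \emph{$k$-color} of a lattice point is the vector in $\F_2^k$ formed by its first $k$ coordinates modulo two. Call a triangulation \emph{$k$-reduced} if, for each cell, the set of $k$-colors of its vertices is affinely independent over $\F_2$. Several vertices of a cell may have the same color, which then counts only once. Every subset of $\F_2$ is affinely independent, so every triangulation is $1$-reduced.

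\begin{lemma}\label{lem:gauss}
Let $\T$ be $k$-reduced, with $1\le k<d$. Order its edges so that those whose endpoints have equal $k$-colors come first. Then the double of $\T$ is $(k+1)$-reduced.
\end{lemma}

\begin{proof}
Write a cell $\Delta'$ of the double as in Lemma~\ref{lem:double}. Let $j$ be the least index such that $u_j,\dots,u_d$ have distinct $k$-colors. By hypothesis, these colors are affinely independent.

The $k$-colors of the vertices $u_i+w_i$ with $j\le i<d$ are then linearly independent. Indeed, a non-empty sum of these vertices is a combination of $u_j,\dots,u_d$ whose coefficients have even sum. For the least $i$ involved, $u_i$ has coefficient one. So the sum cannot have $k$-color zero.

For $i<j$, two of $u_i,\dots,u_d$ have equal $k$-colors, and by our choice of order so do $u_i$ and $w_i$. Thus all remaining vertices of $\Delta'$, including $2u_d$, have $k$-color zero. Their $(k+1)$-color is $0$ or $(0,\dots,0,1)$.

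It follows that the distinct non-zero $(k+1)$-colors of the vertices of $\Delta'$ are linearly independent. Together with $0$ they are affinely independent.
\end{proof}

\begin{corollary}\label{cor:even}
If the volumes of all cells of $\T$ divide $2^m$, with $m\ge1$, then stellar subdivisions turn $2^{d-1}\T$ into a triangulation in which they all divide $2^{m-1}$.
\end{corollary}

\begin{proof}
Applying Lemma~\ref{lem:gauss} $d-1$ times gives a $d$-reduced refinement of $2^{d-1}\T$. By Lemma~\ref{lem:double} its volumes still divide $2^m$. In a cell of even volume, the vertices are affinely dependent modulo two, while their distinct $d$-colors are independent. So two vertices are congruent modulo two, and their midpoint is a lattice point. Bisect, one after another, all edges of this triangulation that have a lattice midpoint. Every cell of even volume is cut at least once, and each cut halves the volume.
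\end{proof}

\begin{example}
The tetrahedron with vertices $(0,0,0)$, $(0,1,1)$, $(1,1,0)$, $(1,0,1)$ has volume two and contains no other lattice points. For $k=1$, the first two bisections are at $(0,1,1)$ and $(2,1,1)$. All eight cells of the double contain both points. Bisecting the edge between them gives sixteen unimodular tetrahedra.
\end{example}

\subsection{A proof of the effective theorem}\label{sec:proof}

\begin{theorem}\label{thm:two}
Let $\T$ be a triangulation of $P$ and let $V$ be the largest volume of its cells. There is a power of two $c\le d^{\,d^2(V-1)}$ such that stellar subdivisions turn $c\T$ into a unimodular triangulation. For every positive multiple $c'$ of $c$, the dilation $c'\T$ has a regular unimodular refinement.
\end{theorem}

\begin{proof}
Stellar subdivisions commute with dilations, so we may alternate the two. After $r\le V-1$ applications of Corollary~\ref{cor:odd} we have a refinement of $s^r\T$ in which all volumes are powers of two. The largest of them, $2^m$, is at most $s^{rd}V$. After $m$ applications of Corollary~\ref{cor:even} the triangulation is unimodular. The total dilation factor is
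\begin{equation}\label{eq:factor}
c=s^r\,2^{(d-1)m}\le s^{\,r(d^2-d+1)}\,V^{d-1}.
\end{equation}
Since $s\le d$ and $V^{d-1}\le d^{(d-1)(V-1)}$, this is at most $d^{\,d^2(V-1)}$. The last claim follows from Lemmas~\ref{lem:stellar} and~\ref{lem:dice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\T$, $V$ and $c=2^e$ be as in Theorem~\ref{thm:two}, and put $B=(d+1)!^{d+1}$. As $B\ge\max(2,d^3)$, we have
\[
e\le d^3(V-1)\le B(V-1)\le B^{V-1}.
\]
Since $(d+1)!$ is even, $c$ divides $(d+1)!^M$ for every integer $M\ge B^{V-1}$. So $(d+1)!^M\,\T$ has a regular unimodular refinement for all such $M$.

The exponent in (2) is at least $B^{V-1}$, because some $V_i$ equals $V$. So is the exponent in (1), because $B\le(d+1)^{(d+1)^2}$ and $V\le\vol(P)$. For (1) we start with a regular $\T$, so that the refinement is a regular triangulation.
\end{proof}

\subsection{A polynomial bound}\label{sec:poly}

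The exponential dependence on $V$ comes only from the estimate $r\le V-1$. We improve it by choosing among the multiples of a relation, with a count like the one in~\cite[Section~2]{BvT}.

\begin{theorem}\label{thm:poly}
Theorem~\ref{thm:two} also holds with the bound $c\le V^{\,2d^2(d+1)^2\ln(2d)}$.
\end{theorem}

\begin{proof}
Put $n=(d+1)^2$. In the setting of the proof of Lemma~\ref{lem:odd}, fix any relation $z$. For $\mu\in\F_p\setminus\{0\}$ and $0\le j\le d$, let $a^{(j)}$ be the relation with entries less than $p$ that is congruent to $\mu2^{-j}z$. As $\mu$ varies, each of the $n$ entries of $a^{(0)},\dots,a^{(d)}$ either stays zero or runs once through $1,\dots,p-1$. Let $g$ be the largest integer with $ng<p-1$. At most $ng$ values of $\mu$ produce an entry of size $p-g$ or more. So we can choose $\mu$ such that all entries are at most
\[
p-(g+1)\le p-\frac{p-1}{n}\le\Bigl(1-\frac1{2n}\Bigr)p .
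\]

The heights of these $d+1$ relations lie in $\{1,\dots,d\}$. Hence for some $j<d$ the height of $a^{(j+1)}$ is at least that of $a^{(j)}$. Adding $p$ to the odd entries of $a^{(j)}$, one at a time, leads to $2a^{(j+1)}$, so it at least doubles the height. On the way we meet a relation $b$ whose height is a power of two less than $2d$, and thus divides $2s$. Each entry of $b$ is an entry of $a^{(j)}$ or twice an entry of $a^{(j+1)}$. As before, $b$ gives a lattice point of $2s\Delta$, and now its non-zero barycentric coordinates have odd part at most $1-\frac1{2n}$.

Use these points in Corollary~\ref{cor:odd}, with $2s$ in place of $s$. Each application multiplies $\odd(\T)$ by at most $1-\frac1{2n}$, so $r\le2n\ln V$ applications suffice. Then~\eqref{eq:factor}, again with $2s$ in place of $s$, gives
\[
c\le V^{\,2n(d^2-d+1)\ln(2d)+d-1}\le V^{\,2nd^2\ln(2d)} .\qedhere
\]
\end{proof}

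\end{document}
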